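# A short proof of the completeness of the hypergeometric solutions of the qKZ equation at level zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarasov proved that hypergeometric integrals give all solutions of the rational $\mathfrak{sl}_2$ qKZ equation at level zero. His proof evaluates a determinant of multiple integrals by asymptotic analysis. We give a short, self-contained proof of the full theorem that evaluates no determinant and uses no asymptotics of integrals. We show that if the integrals vanish at one nonzero value of the twist parameter, then all moments of the integrand vanish. The untwisted case follows from a differential inequality. As a complement, we prove Tarasov's description of the linear relations among the solutions.

## 1. Statement and background

### The integrals

We use the setting of [T]. Level zero means that the step is $p=2\hbar$. Rescaling all variables multiplies the integrals by a common nonzero constant, so we take $p=1$ and $\hbar=\frac12$.

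Fix $1\le\ell\le n$; the case $\ell=0$ is trivial. Fix $z\in\mathbb C^n$ that is *generic* in the sense of [T]:
$$z_k-z_m\notin\tfrac12+\mathbb Z\qquad\text{for all }k,m.$$
The $z_m$ may coincide or differ by integers.

The weight space $V_\ell\subset(\mathbb C^2)^{\otimes n}$ has a basis $v_M$ indexed by the $\ell$-subsets $M=\{m_1<\dots<m_\ell\}$ of $\{1,\dots,n\}$. We declare these bases orthonormal. Then the operators
$$\Sigma^+v_M=\sum_{m\in M}v_{M\setminus m},\qquad \Sigma^-v_M=\sum_{m\notin M}v_{M\cup m}$$
are adjoint to each other. Put $V_\ell^{\rm sing}=V_\ell\cap\ker\Sigma^+$.

Let $A(t)=\prod_m(t-z_m)$ and $R=A^{-1}\mathbb C[t]$. The space $R$ contains
$$\theta_m(t)=\prod_{j\le m}\frac{t-z_j-\frac12}{t-z_j}\quad(0\le m\le n),\qquad g_m(t)=\frac{\theta_{m-1}(t)}{t-z_m}\quad(1\le m\le n).$$
These functions satisfy
$$\theta_{m-1}=(t-z_m)g_m,\qquad \theta_m=(t-z_m-\tfrac12)g_m,\qquad \theta_{m-1}-\theta_m=\tfrac12g_m.\tag{1}$$
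Put
$$\Delta=\prod_{a<b}(t_a-t_b-\tfrac12),\qquad G_M=g_{m_1}(t_1)\cdots g_{m_\ell}(t_\ell)\,\Delta,\qquad w_M=\operatorname{Asym}G_M,$$
where Asym is the signed sum over permutations of $t_1,\dots,t_\ell$.

Let $\mathcal F$ be the $n$-dimensional space of periodic functions
$$\frac{Q(e^{2\pi it})}{\prod_m(1-e^{2\pi i(t-z_m)})},\qquad Q\text{ a polynomial of degree}<n.$$
We regard $\bigwedge^\ell\mathcal F$ as a space of antisymmetric functions of $t_1,\dots,t_\ell$. Its dimension is $\binom n\ell=\dim V_\ell$.

By genericity, the sets
$$Z^-=\bigcup_m(z_m+\tfrac12+\mathbb Z_{\le0}),\qquad Z^+=\bigcup_m(z_m+\mathbb Z_{\ge0})$$
are disjoint. Let $C$ be a simple upward contour with $Z^-$ on its left and $Z^+$ on its right, which coincides with a vertical line $L$ outside a compact set. We choose $C$ and $L$ to avoid $Z=\bigcup_m(z_m+\frac12\mathbb Z)$.

Given $W\in\bigwedge^\ell\mathcal F$, define for each $F\in R^{\otimes\ell}$ the following function of $\mu$:
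$$J(F)=\int_{C^\ell}F\,W\prod_{a=1}^\ell e^{\mu t_a}\phi(t_a)\,dt_a,\qquad \phi(t)=\prod_{m=1}^n\frac{\Gamma(t-z_m-\frac12)}{\Gamma(t-z_m)}.$$
The value at $z$ of the hypergeometric solution attached to $W$ is
$$\Psi_W(\mu)=\sum_M\psi_M\,v_M,\qquad \psi_M=\frac1{\ell!}J(w_M)=J(G_M).$$

In vertical strips, $\phi(t)=O(|t|^{-n/2})$ as $t\to\infty$, by Stirling's formula. Elements of $\mathcal F$ are bounded as $\operatorname{Im}t\to+\infty$ and are $O(e^{-2\pi|\operatorname{Im}t|})$ as $\operatorname{Im}t\to-\infty$. So for $\mu$ in the strip
$$\Omega=\{0<\operatorname{Im}\mu<2\pi\}$$
the integrand decays exponentially and $J(F)$ is holomorphic.

For real $\mu$, the vector $\Psi_W(\mu)$ is defined as the limit from $\Omega$, as in [T]. If $2\ell\le n$, then $G_M\prod_a\phi(t_a)=O(\prod_a(1+|t_a|)^{-2})$ on $C^\ell$. In that case the integral converges for real $\mu$ and equals the limit, by dominated convergence.

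### The theorems

**Theorem 1** (completeness; [T, Theorems 4.1–4.3]). *Let $z$ be generic.*

*(a) If $0\le\operatorname{Im}\mu<2\pi$ and $\mu\ne0$, then $W\mapsto\Psi_W(\mu)$ is a bijection $\bigwedge^\ell\mathcal F\to V_\ell$.*

*(b) If $2\ell\le n$, then the image of $W\mapsto\Psi_W(0)$ is $V_\ell^{\rm sing}$.*

In [T], the function $W$ also depends periodically on $z$. Every $W$ above extends to such a function by keeping its numerator fixed, so the two formulations agree.

To describe the relations at $\mu=0$, put
$$c_m(t)=\frac{e^{2\pi i(t-z_m)}+1}{e^{2\pi i(t-z_m)}-1}=-i\cot\pi(t-z_m),\qquad \Theta=c_1\cdots c_n,\qquad E(t)=i\tan\pi t,$$
$$\Xi_1=\Theta-1,\qquad \Xi_2(u,t)=\bigl(\Theta(u)\Theta(t)-1\bigr)E(u-t)+\Theta(u)-\Theta(t).$$

**Theorem 2** (relations; [T, Theorem 4.4]). *If $z$ is generic and $2\ell\le n$, the kernel of $W\mapsto\Psi_W(0)$ is*
$$\mathcal N=\Xi_1\wedge\textstyle\bigwedge^{\ell-1}\mathcal F+\Xi_2\wedge\bigwedge^{\ell-2}\mathcal F.$$

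### Previous work

Smirnov constructed the solutions at $\mu=0$ [S1] and found the relation $\Xi_2$ [S2]. Tarasov and Varchenko proved completeness at generic level [TV1]. Nakayashiki, Pakuliak and Tarasov adapted their construction to level zero and left completeness as a conjecture [NPT]. Theorems 1 and 2 are due to Tarasov [T]. I know of no other proof of Theorem 1.

Tarasov deduces part (a) from a formula for the determinant of the map. The qKZ equation determines this determinant up to a periodic factor. That factor is found from the asymptotics of the multiple integrals as the $z_m$ move apart, using a special basis and Barnes integrals. This step is outlined in [T] with reference to [TV1]. He remarks that one could instead compute the determinant from a differential equation in $\mu$ and asymptotics as $\operatorname{Re}\mu\to\pm\infty$. (See [TV2] for later work on such equations and their asymptotics.) He obtains part (b) from the logarithmic series solutions of this differential equation at $\mu=0$.

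### What is new

The contribution is the proof, which has two new steps.

1. A finite-dimensionality argument (Proposition 5) replaces the determinant formula and everything needed to prove it. It treats all generic $z$ at once, including resonant ones.
2. A differential inequality (Section 4) replaces the local theory of regular singular points.

We do not need the qKZ equation itself, and we do not recover the value of the determinant. We keep Tarasov's differential equation, which we derive directly, and his idea of reaching $\mu=0$ from $\mu\neq0$.

The telescoping in Section 2 and the triangularity in Section 3 are versions of identities in [NPT, §3]. For one-dimensional integrals, the strategy of combining injectivity with a dimension count appears in work on twisted traces [EKRS, Proposition 3.1].

Sections 2–4 contain the whole proof of Theorem 1. Section 5 proves Theorem 2.

## 2. The differential equation

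**Lemma 3.** *If $F\in R^{\otimes\ell}$ is a polynomial in the variable $t_a$, then on $\Omega$*
$$J(F)=e^\mu J\bigl(\theta_n(t_a)\,F|_{t_a\to t_a+1}\bigr).$$

*Proof.* The function $1/\bigl((1-e^{2\pi ix})\Gamma(x)\bigr)$ has poles only at $x=1,2,\dots$. So the poles of the integrand in $t_a$ lie in $Z^-\cup(Z^++1)$. Both $C$ and $C+1$ have $Z^-$ on the left and $Z^++1$ on the right. We may therefore integrate $t_a$ over $C+1$. Now use $\phi(t+1)=\theta_n(t)\phi(t)$ and the periodicity of $W$. ∎

**Proposition 4** (cf. [T, Theorem 6.1]). *Let $S=\frac12\Sigma^-\Sigma^+$. There is an operator $B$ on $V_\ell$, independent of $\mu$ and $W$, such that on $\Omega$*
$$\frac{d\Psi_W}{d\mu}=\Bigl(\frac{S}{e^\mu-1}+B\Bigr)\Psi_W.\tag{2}$$

*Proof.* Write $[f_1,\dots,f_\ell]=J\bigl(f_1(t_1)\cdots f_\ell(t_\ell)\Delta\bigr)$. For an $(\ell-1)$-subset $N$ and $0\le m\le n$, put
$$Y^N_m=\bigl[(g_k)_{k\in N,\,k\le m},\ \theta_m,\ (g_k)_{k\in N,\,k>m}\bigr],$$
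with the indices $k$ in increasing order. Differentiation in $\mu$ multiplies the integrand by $\sum_a t_a$, and $tg_m=z_mg_m+\theta_{m-1}$. Hence
$$\frac{d\psi_M}{d\mu}=\sum_{m\in M}\bigl(z_m\psi_M+Y^{M\setminus m}_{m-1}\bigr).\tag{3}$$

The $Y^N_m$ are determined by three relations.

* If $m\notin N$, then $Y^N_{m-1}-Y^N_m=\frac12\psi_{N\cup m}$, by (1).

* If $m\in N$, then $Y^N_{m-1}=Y^N_m$. Indeed, the two brackets differ only in two adjacent variables $u,v$, and by (1)
$$\theta_{m-1}(u)g_m(v)-g_m(u)\theta_m(v)=g_m(u)g_m(v)\,(u-v+\tfrac12).$$
After multiplication by $\Delta$ this is symmetric in $u,v$, whereas $W$ is antisymmetric.

* $Y^N_0=e^\mu Y^N_n$. To see this, apply Lemma 3 to $t_1$ and note that
$$\Delta(t_1+1,t_2,\dots,t_\ell)=(-1)^{\ell-1}\Delta(t_2,\dots,t_\ell,t_1).$$
The same cyclic permutation multiplies $W$ by $(-1)^{\ell-1}$, so the signs cancel.

Summing the first two relations over $m$ and using the third gives $(e^\mu-1)Y^N_n=\frac12(\Sigma^+\Psi_W)_N$. Therefore
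$$Y^N_{m-1}=\frac{(\Sigma^+\Psi_W)_N}{2(e^\mu-1)}+\frac12\sum_{k\ge m,\ k\notin N}\psi_{N\cup k}.$$
Substituting this in (3) gives (2). ∎

## 3. Completeness for $\mu\ne0$

**Proposition 5.** *If $\Psi_W(\mu)=0$ for all $\mu\in\Omega$, then $W=0$.*

*Proof. Step 1: $J(F)=0$ for every $F\in R^{\otimes\ell}$.*

Fix $d\ge\ell$ and let $R_d=\{f\in R: f=O(t^d)\text{ as }t\to\infty\}$. By genericity, the denominator of $g_m$ in lowest terms is $\prod_{j\le m}(t-z_j)$. Hence the $g_m$ are linearly independent modulo polynomials, and
$$g_1,\dots,g_n,\ 1,t,\dots,t^d$$
is a basis of $R_d$. Consider the finite-dimensional space $\mathcal J=J(R_d^{\otimes\ell})$ of holomorphic functions on $\Omega$. We claim that
$$\mathcal J\subset e^\mu\mathcal J.\tag{4}$$

Let $U\subset R_d^{\otimes\ell}$ be the span of the basis tensors with at least one polynomial factor. Since $\theta_n(t)(t+1)^j\in R_d$ for $0\le j\le d$, Lemma 3 gives $J(U)\subset e^\mu\mathcal J$.

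The other basis tensors are $g_{\mathbf k}=g_{k_1}(t_1)\cdots g_{k_\ell}(t_\ell)$. We prove that $J(g_{\mathbf k})\in e^\mu\mathcal J$ by induction on $|\mathbf k|=\sum_a k_a$. Since $J(g_{\mathbf k})$ is antisymmetric in the indices, we may assume $k_1<\dots<k_\ell$. Let $M=\{k_1,\dots,k_\ell\}$. By (1),
$$t\,g_m=z_mg_m-\tfrac12(g_1+\dots+g_{m-1})+1.$$
Thus multiplication by $t$ is triangular modulo polynomials. So $G_M=\Delta g_{\mathbf k}\in R_d^{\otimes\ell}$ has an expansion
$$G_M\equiv\Delta(z_{k_1},\dots,z_{k_\ell})\,g_{\mathbf k}+\sum_{|\mathbf j|<|\mathbf k|}b_{\mathbf j}\,g_{\mathbf j}\pmod U$$
with constant coefficients. The leading coefficient is nonzero by genericity, and $J(G_M)=0$ by hypothesis. This completes the induction and proves (4).

By (4), if $f\in\mathcal J$, then $f,e^{-\mu}f,e^{-2\mu}f,\dots$ all lie in $\mathcal J$. These functions are linearly independent unless $f=0$. So $\mathcal J=0$, as in Nakayama's lemma. Since $d$ was arbitrary, Step 1 follows.

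*Step 2: $W=0$.*

Only finitely many points of $Z$ lie on different sides of $C$ and $L$. Choose a nonzero polynomial $q$ such that $q\phi f$ is regular at these points for all $f\in\mathcal F$. Apply Step 1 at $\mu=\pi i$ to the polynomial multiples of $\prod_a q(t_a)$, and move each contour to $L$. We find that all moments of
$$h=W\prod_a q(t_a)e^{\pi it_a}\phi(t_a)$$
on $L^\ell\cong\mathbb R^\ell$ vanish. The function $h$ is continuous and decays exponentially. Its Fourier transform is therefore real analytic with zero Taylor series at the origin. Hence $h=0$, and so $W=0$. ∎

**Proof of Theorem 1(a).** The linear equation (2) is regular at every $\mu\ne0$ with $0\le\operatorname{Im}\mu<2\pi$. So $\Psi_W$ extends holomorphically to each such point, and it vanishes there only if it vanishes identically. By Proposition 5, the map $W\mapsto\Psi_W(\mu)$ is injective. Its source and target have the same dimension. ∎

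## 4. Completeness for $\mu=0$

**Proof of Theorem 1(b).** The operator $S=\frac12(\Sigma^+)^*\Sigma^+$ is Hermitian and nonnegative, with kernel $V_\ell^{\rm sing}$. The function $y(s)=\Psi_W(is)$ is continuous on $[0,1]$. By (2), on $(0,1]$ it satisfies
$$y'=\Bigl(\frac Ss+D(s)\Bigr)y,\qquad \|D(s)\|\le K,\tag{5}$$
where the constant $K$ does not depend on $W$.

As $s\to0$ we have $sy'(s)\to Sy(0)$. If this limit were nonzero, $y$ would diverge logarithmically. Hence $\Psi_W(0)\in V_\ell^{\rm sing}$.

Conversely, let $v\in V_\ell^{\rm sing}$ and $0<\varepsilon\le1$. By part (a), we can choose $W$ with $y(\varepsilon)=v$. Since $S\ge0$, equation (5) gives
$$(|y|^2)'\ge-2K|y|^2.$$
Thus $|y(s)|\le e^K|v|$ for $0\le s\le\varepsilon$. Let $\Pi$ be the orthogonal projection onto $V_\ell^{\rm sing}$. It fixes $v$ and $y(0)$, and $\Pi S=0$. Therefore
$$|v-\Psi_W(0)|=\Bigl|\int_0^\varepsilon\Pi D(s)y(s)\,ds\Bigr|\le\varepsilon Ke^K|v|.$$
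Since $\varepsilon$ is arbitrary, $v$ lies in the closure of the image of $W\mapsto\Psi_W(0)$. This image is a linear subspace of $V_\ell$, so it is closed and contains $v$. ∎

*Remark.* If $2\ell>n$, then $2S=\Sigma^+\Sigma^-+2\ell-n\ge1$ on $V_\ell$. Now (5) gives $(|y|^2)'\ge(s^{-1}-2K)|y|^2$, so $|y(s)|^2=O(s)$. Thus (b) also holds in this range, with $V_\ell^{\rm sing}=0$, if $\Psi_W(0)$ is read as $\lim_{s\to0}y(s)$.

## 5. The linear relations

We now prove Theorem 2, so $\mu=0$ and $2\ell\le n$. The dimension count follows [T, §7], and the argument for $\Xi_1$ follows [NPT, Lemma 5.3]. For $\Xi_2$, where [T] gives a sketch, we give a complete residue computation.

### The dimension of $\mathcal N$

Put $\Theta_m=c_1\cdots c_m$ and $\xi_m=\Theta_m-\Theta_{m-1}$, with $\Theta_0=1$. As a rational function of $x=e^{2\pi it}$, the function $\xi_m$ vanishes at infinity and has reduced denominator $\prod_{j\le m}(x-e^{2\pi iz_j})$. So $\xi_1,\dots,\xi_n$ is a basis of $\mathcal F$.

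The subtraction formula for the tangent gives
$$\bigl(c_m(u)c_m(t)-1\bigr)E(u-t)=c_m(t)-c_m(u).$$
Multiplying by $\Theta_{m-1}(u)\Theta_{m-1}(t)$ and summing over $m$, we get
$$\bigl(\Theta(u)\Theta(t)-1\bigr)E(u-t)=\sum_m\Theta_{m-1}\wedge\xi_m,$$
where $f\wedge g=f(u)g(t)-g(u)f(t)$. Since $\Theta_{m-1}=1+\sum_{k<m}\xi_k$, it follows that
$$\Xi_1=\sum_m\xi_m,\qquad \Xi_2=\sum_{k<m}\xi_k\wedge\xi_m.$$

Subtracting consecutive rows of the skew matrix of $\Xi_2$ shows that its null vectors satisfy $x_k+x_{k+1}=0$. Its rank is thus even and at least $n-1$, hence at least $2\ell$. The image $\omega$ of $\Xi_2$ in $\bigwedge^2\overline{\mathcal F}$, where $\overline{\mathcal F}=\mathcal F/\mathbb C\Xi_1$, therefore has rank $2r\ge2\ell-2$.

Choose a basis of $\overline{\mathcal F}$ in which $\omega=\sum_{j=1}^r e_j\wedge e_{r+j}$. Declare the exterior monomials orthonormal, and let $T$ be multiplication by $\omega$. The operator $T^*T-TT^*$ multiplies a monomial by $r-k$, where $k$ is the number of its factors among $e_1,\dots,e_{2r}$. It is positive definite in degree $\ell-2<r$, so $T$ is injective in that degree. Hence
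$$\dim\mathcal N=\binom{n-1}{\ell-1}+\binom{n-1}{\ell-2}=\binom n{\ell-1}.$$

By Theorem 1(b), the kernel of $W\mapsto\Psi_W(0)$ has dimension $\dim\Sigma^+V_\ell\le\binom n{\ell-1}$. It remains to show that it contains $\mathcal N$.

### Vanishing for $\Xi_1$

Put $\rho=\phi/A$ and write $w_M\prod_a\phi(t_a)=P\prod_a\rho(t_a)$. Here $P$ is an antisymmetric polynomial of degree at most $n+\ell-2\le\frac{3n}2-2$ in each variable. By the reflection formula,
$$\rho(t)=\prod_m\frac{\Gamma(t-z_m-\frac12)}{\Gamma(t-z_m+1)},\qquad \rho(t)\Theta(t)=(-i)^n\prod_m\frac{\Gamma(z_m-t)}{\Gamma(z_m-t+\frac32)}.$$
So $\rho$ has no poles to the right of $C$, and $\rho\Theta$ has none to the left.

Both functions are $O((1+|t|)^{-3n/2})$ on any set at positive distance from $Z$. To see this, apply Stirling's formula to $\rho$ for $\operatorname{Re}t\ge0$ and to $\rho\Theta$ for $\operatorname{Re}t\le0$, and note that $\Theta^{\pm1}$ is bounded on such a set. Closing the contour to the right and to the left, respectively, gives
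$$\int_CP\,\rho(t_1)\,dt_1=0,\qquad\int_CP\,\rho(t_1)\Theta(t_1)\,dt_1=0.\tag{6}$$
Since $P$ is antisymmetric, it follows that $\Psi_W(0)=0$ for $W\in\Xi_1\wedge\bigwedge^{\ell-1}\mathcal F$.

### Vanishing for $\Xi_2$

Let $\ell\ge2$. Fix $t_3,\dots,t_\ell$ and omit them from the notation. Put $H(u,t)=P(u,t)\rho(u)\rho(t)$. It suffices to show that $\int_{C^2}H\,\Xi_2\,du\,dt=0$.

We first note that
$$A(t)\ \text{ divides }\ P(t+\tfrac12,t).\tag{7}$$
Indeed, in $\operatorname{Asym}G_M$ the factor $\Delta$ kills each term in which $t+\frac12$ precedes $t$. Each remaining term of $P$ contains $(Ag_k)(t)\,(Ag_m)(t+\frac12)$ for some $k<m$. This is divisible by $\prod_{j>k}(t-z_j)\prod_{j<m}(t-z_j)$, and so by $A(t)$.

Fix $t\in C$ and integrate over $u$. By (6), the terms $\Theta(u)-\Theta(t)$ of $\Xi_2$ contribute nothing. The function $E(u-t)$ has simple poles at $u=t+s$, $s\in\frac12+\mathbb Z$, with residue $-i/\pi$. At these points $\Theta(u)\Theta(t)=1$, so the integrand is regular there and we may move the $u$-contour off them. Close it to the left for $H\Theta(u)\Theta(t)E$ and to the right for $-HE$. Only the poles of $E$ contribute, and we obtain
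$$\int_CH(u,t)\,\Xi_2(u,t)\,du=2\sum_{s\in\frac12+\mathbb Z}r_s(t),\qquad r_s(t)=H(t+s,t).$$
On $C$ we have $r_s(t)=O\bigl((1+|t+s|)^{-2}(1+|t|)^{-2}\bigr)$ uniformly in $s$, so the series can be integrated term by term.

Let $s=k+\frac12$ with $k\ge0$. Then
$$r_s(t)=P(t+s,t)\prod_{m=1}^n\Biggl(\frac{\Gamma(t-z_m+k)}{\Gamma(t-z_m+1)}\prod_{j=0}^{k+1}\frac1{t-z_m-\frac12+j}\Biggr).$$
For $k\ge1$ the gamma quotients are polynomials. For $k=0$ their product is $1/A(t)$, which is cancelled by (7). Hence $r_s$ is rational, with poles only at the points $z_m+\frac12-j\in Z^-$, where $0\le j\le k+1$.

By antisymmetry, $r_{-s}(t)=-r_s(t-s)$. Its poles lie among the points $z_m+k+1-j\in Z^+$.

Thus every term of the series is a rational function that is $O(t^{-2})$ at infinity and has all its poles on one side of $C$. Its integral over $C$ is zero. This proves Theorem 2. ∎
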